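\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\title{Projection blocks and the Ize conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ize conjecture says that in every absolutely irreducible representation of a compact Lie group some subgroup has an odd-dimensional fixed point space, so that steady states must bifurcate. It is known to fail for certain finite groups, in dimensions divisible by four. We prove it for all compact Lie groups whose image is infinite, by using an idempotent to cut the representation down to a block on which a one-dimensional quotient group acts. The same reduction proves it for finite solvable groups in all dimensions not divisible by four. We then construct a counterexample of dimension $34$, which disproves the conjecture of Lauterbach and Matthews that there are none in dimensions $4k+2$.
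\end{abstract}

\section{Introduction}
Our subject is the bifurcation of steady states in symmetric differential equations
\begin{equation}\label{ode}
\dot x=f(x,\lambda)\,,\qquad f(gx,\lambda)=gf(x,\lambda)\ \text{ for all } g\in G\,.
\end{equation}
Here $G$ is a compact Lie group acting orthogonally on a real vector space $V$, the map $f$ is smooth and $\lambda\in\R$. When a fully symmetric steady state loses stability through an eigenvalue zero, the critical eigenspace is generically absolutely irreducible, see \cite{gss}. We therefore take $V$ to be absolutely irreducible, and ask whether new steady states have to appear.

They do if some closed subgroup $H$ has a fixed point space $V^H$ of odd dimension. We then say that $V$ has the \textit{Ize property}. The claim that every absolutely irreducible representation has this property is attributed to Ize in \cite{field}. A familiar example is $O(2)$ acting on the plane, where a reflection fixes a line.

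For an example of the opposite kind, let $p\geq5$ be prime and $\zeta=e^{2\pi i/3p}$. Choose $u$ with $u\equiv1\bmod 3$ and $u\equiv-1\bmod p$, and let $G_p$ be the group generated by the following maps of $\C^2=\R^4$:
\begin{equation}\label{four}
\begin{split}
a(z_1,z_2)&=(\zeta z_1,\zeta^uz_2)\,,\\
\rho(z_1,z_2)&=(\bar z_1,\bar z_2)\,,\\
\tau(z_1,z_2)&=(-z_2,z_1)\,.
\end{split}
\end{equation}
This action is absolutely irreducible, and all its fixed point spaces have dimension $0$, $2$ or $4$, see lemma \ref{dimfour}. Now enlarge $G_p$ by the circle of scalars $e^{it}$. The enlarged group contains $\zeta^{-1}a$, which together with $\rho$ fixes exactly a line. So the Ize property returns when the group becomes infinite. We will see that this always happens.

The first counterexamples to the Ize conjecture were found by Lauterbach and Matthews \cite{lm}. They are finite groups acting on $\R^4$, and further finite families are studied in \cite{l} and \cite{ls}. On the basis of a computer search, it is conjectured in \cite{lm} that there are infinitely many counterexamples in every dimension $4k$, and none in any dimension $4k+2$. Ruan \cite{ruan} proved that no finite solvable group is a counterexample in dimension $6$. We know of no earlier general result for the dimensions $4k+2$, or for groups of positive dimension. The following statement collects theorems \ref{main}, \ref{solv} and \ref{counter} and corollary \ref{dims}.

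\begin{thr}\label{intro}
Let $G\subset O(V)$ be a compact group acting absolutely irreducibly.
\begin{enumerate}
\item If $G$ is infinite, then $V$ has the Ize property.
\item If $G$ is finite and solvable and $\dim V$ is not divisible by $4$, then $V$ has the Ize property.
\end{enumerate}
On the other hand, for every $j\geq2$ there is a finite group acting absolutely irreducibly, without the Ize property, in dimension $2(4^j+1)=34,130,514,\dots$ There are infinitely many such groups in every dimension $4k$.
\end{thr}

\noindent In particular, for a continuous symmetry group a generic loss of stability through an eigenvalue zero always produces steady states, see corollary \ref{bif}. For finite groups without the Ize property we do not decide whether steady states must bifurcate for some other reason.

The method resembles that of Nijholt, Rink and Sanders \cite{nrs}, who study networks whose symmetries form a monoid. An idempotent belonging to what they call a projection block splits the representation of the monoid, and the bifurcations in one summand are read off from a quotient. They also show that an indecomposable representation keeps its type (real, complex or quaternionic) on passing to the quotient. We borrow their term, and use idempotents of the group algebra in a similar way. They produce a summand on which a quotient of a subgroup acts, still with real type, and odd-dimensional fixed point spaces can be carried back from there.

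Section 2 recalls why odd dimension forces bifurcation, and section 3 lists the representation theory that we need. Section 4 treats finite extensions of a circle. In section 5 we define projection blocks and reduce every infinite group to this case. Section 6 applies the reduction to solvable groups. The counterexamples are worked out in section 7.

\section{Preliminaries}
Representations are real, finite-dimensional and orthogonal unless we say otherwise, and subgroups are closed. We write $V_\C$ for the complexification of $V$, so that $\dim_\R V^H=\dim_\C V_\C^H$. Replacing a group by its image in $O(V)$ does not change the collection of fixed point spaces.

For a subgroup $K$, let $e_K=\int_K k\,dk$ be the average over the normalized Haar measure. This idempotent is the orthogonal projection onto $V^K$. It commutes with every element that normalizes $K$.

If $V$ is absolutely irreducible and not the trivial representation, then any $f$ as in \eqref{ode} satisfies $f(0,\lambda)=0$ and $D_xf(0,\lambda)=c(\lambda)I$ for a real function $c$. The next lemma is the classical degree argument of Krasnosel'skii \cite{kras}.

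\begin{lem}\label{degree}
Suppose that $c(0)=0$ and $c'(0)\neq0$, and that $\dim V^H$ is odd. Then every neighborhood of $(0,0)$ contains a zero $(x,\lambda)$ of $f$ with $x\in V^H\setminus\{0\}$.
\end{lem}

\begin{proof}
The map $f(\cdot,\lambda)$ sends $V^H$ to itself. Fix a small $\delta>0$. If $\varepsilon>0$ is small enough, the degree of $f(\cdot,\pm\delta)$ on the $\varepsilon$-ball of $V^H$ is the sign of $c(\pm\delta)^{\dim V^H}$. These two signs differ. Hence $f$ has a zero with $x\in V^H$, $|x|=\varepsilon$ and $|\lambda|\leq\delta$.
\end{proof}

\begin{remk}
The Ize conjecture is often stated for isotropy subgroups. This makes no difference, by a standard argument with the Burnside ring, see \cite{td}. The unit sphere $S(V)$ is a finite $G$-CW complex, so there are integers $n_K$ with
\[
\chi\big(S(V)^H\big)=\sum_K n_K\,\chi\big((G/K)^H\big)\quad\text{for all } H\,.
\]
Here $K$ runs through the isotropy subgroups of $S(V)$ up to conjugacy. The left side is non-zero exactly when $\dim V^H$ is odd. The group $N_G(K)/K$ acts freely on $(G/K)^H$, so the terms for which this group is infinite vanish. If $V$ has the Ize property, one of the other terms has $n_K\neq0$. For a maximal such $K$ we get $\chi(S(V)^K)=n_K\,|N_G(K)/K|\neq0$, so $\dim V^K$ is odd. \hfill$\triangle$
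\end{remk}

\section{Representation theory of compact groups}
For an irreducible representation $U$, the algebra $\End_G(U)$ is $\R$, $\C$ or $\mathbb H$. In the first case $U$ is \textit{absolutely irreducible}, or of real type. Equivalent conditions are that $U_\C$ is irreducible, and that $G$ spans the algebra of all linear maps of $U$. If $V=\bigoplus_iU_i^{m_i}$ with the $U_i$ irreducible and mutually non-isomorphic, then
\begin{equation}\label{enddim}
\dim\End_G(V)=\sum_i m_i^2\,\dim\End_G(U_i)\,.
\end{equation}
If this number is odd, some absolutely irreducible $U_i$ therefore has odd multiplicity.

Suppose that $V=B_1\oplus\dots\oplus B_s$ and that $G$ permutes the summands transitively. Writing $G_i$ for the stabilizer of $B_i$, we then have $V=\Ind_{G_1}^GB_1$.

\begin{lem}\label{induced}
In this situation the following hold.
\begin{enumerate}
\item If $V$ is absolutely irreducible, so is the representation $B_1$ of $G_1$.
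\item For every subgroup $H$ we have $\dim V^H=\sum_i\dim B_i^{H\cap G_i}$, where the sum contains one summand $B_i$ from each $H$-orbit. This also holds for complex representations.
\end{enumerate}
\end{lem}

\begin{proof}
A map $\phi\in\End_{G_1}(B_1)$ extends to an element of $\End_G(V)$ that equals $g\phi g^{-1}$ on $gB_1$. So $\phi$ is a scalar, which proves the first part. An $H$-fixed vector is determined by its components in the chosen summands. These components can be any vectors fixed by the groups $H\cap G_i$. This proves the second part.
\end{proof}

\noindent A finite group is \textit{quasi-elementary} if it has a cyclic normal subgroup of prime power index. Such groups are supersolvable. We use two facts about supersolvable groups: their subgroups and quotients are supersolvable, and their minimal normal subgroups have prime order. We also need Solomon's induction theorem, see \cite{sol} and \cite[Theorem 8.10]{isaacs}.

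\begin{thr}\label{solomon}
Every finite group $\Gamma$ has quasi-elementary subgroups $\Gamma_i$ such that its trivial character satisfies $1_\Gamma=\sum_in_i\Ind_{\Gamma_i}^\Gamma1_{\Gamma_i}$ for certain integers $n_i$.
\end{thr}

\noindent By Frobenius reciprocity, every representation $X$ of $\Gamma$ then satisfies
\begin{equation}\label{soldim}
\dim X^\Gamma=\sum_in_i\dim X^{\Gamma_i}\,.
\end{equation}

\section{Finite extensions of a circle}
Here we prove the Ize conjecture for the groups to which the general case will be reduced.

\begin{defi}
Let $B\neq\{0\}$ be a Euclidean space with an orthogonal complex structure $J$, and put $\T=\{e^{tJ}:t\in\R\}$. A subgroup $M\subset O(B)$ is a \textit{circle extension} if it contains $\T$ as a normal subgroup of finite index.
\end{defi}

\noindent Every element of a circle extension is either linear or antilinear on the complex space $(B,J)$. Every invariant subspace of $B$ is a complex subspace.

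\begin{thr}\label{circle}
If a circle extension $M$ acts absolutely irreducibly on $B$, then $B$ has the Ize property.
\end{thr}

\noindent We first deal with supersolvable quotients. The argument is the usual proof that supersolvable groups are monomial, with antilinear maps allowed.

\begin{lem}\label{planes}
Let $E\subset O(U)$ be a circle extension that acts absolutely irreducibly, with $E/\T$ supersolvable. Then $U$ is a direct sum of complex lines that are permuted transitively by $E$, and the stabilizer of such a line acts on it as $O(2)$.
\end{lem}

\begin{proof}
We use induction on $\dim U$. Let $E_0$ be the subgroup of complex linear elements. It has index $2$, because otherwise $J$ would lie in $\End_E(U)$.

Suppose that $E_0=\T$. Then the span of $E$ has real dimension at most $4$. It is also the algebra of all linear maps of $U$, so $\dim_\R U=2$. Since $E$ is larger than $\T=SO(2)$, it equals $O(2)$.

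Otherwise $E_0/\T$ contains a minimal normal subgroup $A/\T$ of $E/\T$, which has prime order. The group $A$ is abelian, because $\T$ is central in $E_0$ and $A/\T$ is cyclic. Let $U=U_1\oplus\dots\oplus U_s$ be the decomposition of $(U,J)$ into joint eigenspaces of $A$. As $A\neq\T$, we have $s\geq2$.

If $v$ is a joint eigenvector, $g\in E$ and $a\in A$, then $agv=g(g^{-1}ag)v$. This is a multiple of $gv$, by a factor that depends only on $a$, $g$ and the eigenspace of $v$. Hence $E$ permutes the $U_i$, and it does so transitively because $U$ is irreducible. By lemma \ref{induced} the stabilizer of $U_1$ acts absolutely irreducibly on $U_1$. Its image in $O(U_1)$ is a circle extension with supersolvable quotient. By induction $U_1$ splits into lines as claimed, and their images under $E$ give the splitting of $U$.
\end{proof}

\begin{proof}[Proof of theorem \ref{circle}]
The finite group $\Gamma=M/\T$ acts by conjugation on the real vector space $X=\End_\T(B)$, and $X^\Gamma=\End_M(B)$ has dimension $1$. By \eqref{soldim} there is a subgroup $\T\subset E\subset M$ for which $E/\T$ is quasi-elementary and $\dim\End_E(B)$ is odd. By \eqref{enddim}, some absolutely irreducible representation $U$ of $E$ occurs in $B$ with an odd multiplicity $m$.

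Lemma \ref{planes} applies to the image of $E$ in $O(U)$. It gives $U=\Ind_L^E\Pi$, where $\Pi$ is a real plane on which the subgroup $L\supset\T$ acts as $O(2)$. Frobenius reciprocity yields
\[
\dim\Hom_L(\Pi,B)=\dim\Hom_E(U,B)=m\,.
\]
Let $L_0$ be the kernel of $L\to O(\Pi)$. Then $B^{L_0}$ is a representation of $L/L_0\cong O(2)$. The circle $\T$ is mapped isomorphically onto $SO(2)$, and it acts on $B^{L_0}$ by the maps $e^{tJ}$. The only irreducible representation of $O(2)$ on which $SO(2)$ acts with weights $\pm1$ is $\Pi$. Therefore $B^{L_0}\cong\Pi^m$.

Let $H\subset L$ be generated by $L_0$ and an element that acts on $\Pi$ as a reflection. It fixes one line in each copy of $\Pi$, so $\dim B^H=m$ is odd.
\end{proof}

\begin{remk}
The first half of this proof is a version of the induction theorem for real characters in \cite{serre}. For finite groups that theorem leads to planes with a dihedral action, in place of an action of $O(2)$. The fixed point space of the kernel may then also contain Galois conjugates of the plane, and these can change the parity. This is what happens in \eqref{four}. \hfill$\triangle$
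\end{remk}

\section{Reduction by projection blocks}
We now look for a part of a given representation to which theorem \ref{circle} applies.

\begin{defi}[Blocks and projection blocks]
Let $V$ be a representation of $G$ and let $K\subset K'$ be subgroups. The image $B$ of the idempotent $e_K-e_{K'}$ is called a \textit{block}. It is invariant under $M=N_G(K)\cap N_G(K')$, which acts on it through the quotient $M/K$. We call $B$ a \textit{projection block} if this action is absolutely irreducible.
\end{defi}

\noindent A block gives a splitting $V^K=B\oplus V^{K'}$ into $M$-invariant spaces. Both $V^K$ and $V^{K'}$ are fixed point spaces, so parities found in $B$ can be seen in $V$.

\begin{thr}\label{reduce}
If a block $B$ has the Ize property as a representation of $M$, then $V$ has the Ize property as a representation of $G$.
\end{thr}

\begin{proof}
Let $H\subset M$ be such that $\dim B^H$ is odd. Since $H$ normalizes $K$ and $K'$, the sets $HK$ and $HK'$ are closed subgroups. Taking $H$-fixed vectors in $V^K=B\oplus V^{K'}$ gives
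\[
\dim B^H=\dim V^{HK}-\dim V^{HK'}\,.
\]
One of the two terms on the right is odd.
\end{proof}

\noindent We can now state the main result.

\begin{thr}\label{main}
Let $G\subset O(V)$ be an infinite compact group that acts absolutely irreducibly. Then $V$ has the Ize property.
\end{thr}

\noindent What is missing for the proof is a suitable block. It comes from a weight of maximal length. We use the following facts about a compact connected group with maximal torus $T$, see \cite{btd}. A weight vector of weight $\omega$ that is annihilated by all positive root spaces generates an irreducible complex representation. The weights of that representation lie in the convex hull of the Weyl group orbit of $\omega$, and those in the orbit itself have multiplicity one.

\begin{lem}\label{weight}
Under the assumptions of theorem \ref{main}, there is a projection block $B$ on which $M$ acts as a circle extension.
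\end{lem}

\begin{proof}
Let $G^0$ be the identity component of $G$, let $T\neq\{1\}$ be a maximal torus of $G^0$, and put $N=N_G(T)$. Then $N/T$ is finite, and $G=NG^0$ because all maximal tori of $G^0$ are conjugate. Give the real span of the characters of $T$ an $N$-invariant inner product, and write characters additively. Let $V_\nu\subset V_\C$ be the weight space of the character $\nu$. Choose a weight $\omega$ of maximal length. It is non-zero, because $T$ acts faithfully. As $V$ is real, $-\omega$ is a weight as well. Let $N_\omega$ be the stabilizer of $\omega$ in $N$.

We claim that $N_\omega$ acts irreducibly on $V_\omega$, and that some element of $N$ sends $\omega$ to $-\omega$. Choose the positive roots so that $\omega$ is dominant. For a positive root $\alpha$ we have $|\omega+\alpha|>|\omega|$, so the root space of $\alpha$ annihilates $V_\omega$. Every non-zero $v\in V_\omega$ therefore generates an irreducible representation of $G^0$. By strict convexity of the norm, its weights of length $|\omega|$ form the Weyl group orbit of $\omega$. The corresponding weight spaces are spanned by the vectors $nv$ with $n\in N\cap G^0$.

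Now let $Y\subset V_\omega$ be a non-zero $N_\omega$-invariant subspace. As $V_\C$ is irreducible, it is spanned by $GY=NG^0Y$. The group $N$ permutes the weight spaces and preserves the lengths of weights. With the previous paragraph this gives
\begin{equation}\label{extreme}
\bigoplus_{|\nu|=|\omega|}V_\nu=\sum_{n\in N}nY\,.
\end{equation}
Here $nY\subset V_{n\omega}$. Comparing the parts of weight $\omega$ in \eqref{extreme} gives $V_\omega=Y$. Comparing the parts of weight $-\omega$ gives an $n\in N$ with $n\omega=-\omega$. The claim follows.

Take $K=\ker\omega\subset T$ and $K'=T$. The characters of $T$ that are trivial on $K$ are the integer multiples of $\omega$. By maximality of $|\omega|$, only $0$ and $\pm\omega$ can occur as weights among them. Hence the block of $K\subset T$ satisfies
\[
B_\C=V_\omega\oplus V_{-\omega}\,,\qquad M=\{n\in N:n\omega=\pm\omega\}\,.
\]
A non-zero $M$-invariant subspace of $B_\C$ is $T$-invariant, so it meets $V_\omega$ or $V_{-\omega}$ non-trivially. By the claim it then contains both. Thus $B$ is a projection block.

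Finally, let $J$ be the complex structure on $B$ that acts as $\pm i$ on $V_{\pm\omega}$. The image of $T$ in $O(B)$ is $\{e^{tJ}\}$. As $T$ is normal of finite index in $M$, the image of $M$ is a circle extension.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The block of lemma \ref{weight} has the Ize property by theorem \ref{circle}. Theorem \ref{reduce} transfers the property to $V$.
\end{proof}

\begin{cor}\label{bif}
Let $G$ act absolutely irreducibly on $V$ with infinite image. Let $f$ be as in \eqref{ode}, with $c(0)=0$ and $c'(0)\neq0$. Then non-zero steady states of $f$ accumulate at $(0,0)$. They can be found in a fixed point space that does not depend on $f$.
\end{cor}

\begin{proof}
Apply lemma \ref{degree} to the subgroup given by theorem \ref{main}.
\end{proof}

\noindent The solutions in corollary \ref{bif} are true equilibria, which do not drift along their group orbits. No condition is placed on the nonlinear terms of $f$.

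\section{Projection blocks in solvable groups}
In a finite solvable group, normal abelian subgroups take over the role of the torus. The dimension of the resulting block divides that of $V$, which allows an induction.

\begin{thr}\label{solv}
Let $G\subset O(V)$ be a finite solvable group that acts absolutely irreducibly. If $n=\dim V$ is not divisible by $4$, then $V$ has the Ize property.
\end{thr}

\begin{proof}
We use induction on $n$. If $n$ is odd we take $H=\{1\}$, so assume that $n\equiv2\bmod4$.

Let $A\neq\{1\}$ be a normal abelian subgroup. Then $V^A=\{0\}$. Since $V_\C$ is irreducible, the characters of $A$ that occur in it form a single $G$-orbit. Their kernels are thus the conjugates of one subgroup $K\subset A$. These kernels all have the same order, so $V_\C^K$ is the sum of the eigenspaces whose character has kernel exactly $K$. It follows that $V$ is the direct sum of the fixed point spaces of the distinct conjugates of $K$, and $G$ permutes these spaces transitively. By lemma \ref{induced}, $V^K$ is a projection block for the pair $K\subset A$, and its dimension divides $n$. If $K\neq\{1\}$ then $V^K\neq V$, and we finish by induction and theorem \ref{reduce}. We may therefore assume that every normal abelian subgroup is cyclic and acts on $V_\C$ by faithful characters only.

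Suppose that such a subgroup $\langle a\rangle$ has order at least $3$. Then $a$ has no real eigenvalues. A faithful character and its complex conjugate lie in the same $G$-orbit, so some $g\in G$ satisfies $gag^{-1}=a^{-1}$. Let $J$ be the complex structure on $V$ that acts as $i$ on those eigenspaces of $a$ whose eigenvalue has positive imaginary part. Then $g$ is antilinear for $J$, and so $\det g=(-1)^{n/2}=-1$. An orthogonal map with determinant $-1$ in even dimension has the eigenvalue $1$ with odd multiplicity. Hence $H=\langle g\rangle$ has an odd-dimensional fixed point space.

It remains to rule out that all normal abelian subgroups have order at most $2$. They would then all lie in $Z=G\cap\{\pm I\}$. As $n\geq2$, the group $G/Z$ is non-trivial. Let $F/Z$ be a minimal normal subgroup of it, which is an elementary abelian $p$-group by solvability. The group $F$ is not contained in $Z$, so it is non-abelian. This forces $Z=\{\pm I\}$ and $p=2$. The center of $F$ is a normal abelian subgroup of $G$, so it equals $Z$. Thus $F$ is extraspecial, of order $2^{2k+1}$ say.

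The only irreducible complex representation of $F$ on which $Z$ acts non-trivially has dimension $2^k$. So $2^k$ divides $n$, and $k=1$. If $F$ is dihedral, its cyclic subgroup of order $4$ is normal in $G$, which we have excluded. If $F$ is the quaternion group, it makes $V$ a vector space over $\mathbb H$, and $4$ divides $n$. This contradiction completes the proof.
\end{proof}

\section{Example: Twisted principal series}
We first verify the example from the introduction, which is of the kind found in \cite{lm}. Its essential feature is that $\tau$ exchanges two halves of the space and has order $4$.

\begin{lem}\label{dimfour}
The group $G_p$ of \eqref{four} has order $24p$ and acts absolutely irreducibly on $\R^4$, without the Ize property.
\end{lem}

\begin{proof}
We have $\rho a\rho^{-1}=a^{-1}$, $\tau a\tau^{-1}=a^u$, $\rho\tau=\tau\rho$ and $\tau^2=-I$. So $A=\langle a,-I\rangle$ is a cyclic normal subgroup of order $6p$ and index $4$. The complexification of $\R^4$ is the sum of four eigenlines of $a$, with the distinct eigenvalues $\zeta^{\pm1},\zeta^{\pm u}$. The group $A$ acts faithfully on each line, and $G_p/A$ permutes the lines freely and transitively. In particular the complexification is irreducible.

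A subgroup $H$ that meets $A$ non-trivially fixes only $0$. If $H\cap A=\{1\}$, its fixed point space has dimension $4/|H|$ by lemma \ref{induced}. For this to be odd, $H$ must contain an element $\pm a^k\tau$ whose square is $I$. But that square is $-a^{k(1+u)}$, which differs from $I$ because $a$ has odd order.
\end{proof}

\noindent We now repeat this construction with halves of odd dimension. By theorem \ref{solv} the group cannot be solvable.

Let $r=2^j$ with $j\geq2$, and put $q=r^2$ and $S=\SL_2(\F_q)$. Raising all matrix entries to the power $r$ is an automorphism of $S$ of order $2$. Let $\tau$ generate a cyclic group of order $4$ and act on $S$ by this automorphism. We set
\[
G=S\rtimes\langle\tau\rangle\,,\qquad z=\tau^2\,,\qquad G_0=S\times\langle z\rangle\,,
\]
and write $\pi:G\to\langle\tau\rangle$ for the projection. The group $G$ acts on the projective line $\PP^1$ over $\F_q$. Here $\tau$ raises coordinates to the power $r$, so $z$ acts trivially. For $x\in\PP^1$, let $U_x\subset S$ be the group of unipotent elements that fix $x$. Each non-trivial element of $U_x$ is an involution whose only fixed point is $x$.

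Let $\theta$ be a faithful complex character of $\F_q^\times$. View it as a character of the upper triangular subgroup $P\subset S$ through the upper left entry, and put $W_\theta=\Ind_P^S\theta$. This representation has dimension $q+1$. There are two double cosets of $P$ in $S$, and Mackey's formula gives
\[
\dim\Hom_S(W_\theta,W_{\theta'})=[\theta'=\theta]+[\theta'=\theta^{-1}]\,,
\]
where a bracket is $1$ if the equality holds and $0$ otherwise. So $W_\theta$ is irreducible and isomorphic to its complex conjugate. Its dimension is odd, so it is not quaternionic. Hence it is the complexification of an absolutely irreducible real representation $W$. We let $z$ act on $W$ and on $W_\theta$ as $-I$, and define
\begin{equation}\label{defV}
V=\Ind_{G_0}^GW=W\oplus\tau W\,.
\end{equation}

\begin{thr}\label{counter}
The representation \eqref{defV} is absolutely irreducible and has dimension $2(4^j+1)$. All of its fixed point spaces have even dimension.
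\end{thr}

\begin{proof}
The complexification of $\tau W$ is $W_{\theta^r}$. Since $0<r\pm1<q-1$, we have $\theta^r\neq\theta^{\pm1}$. The two summands of $V_\C$ are therefore non-isomorphic irreducible representations of $G_0$, and $\tau$ exchanges them. So $V_\C$ is irreducible.

The space $W_\theta$ is a sum of lines indexed by $\PP^1$, which $G_0$ permutes. The stabilizer of $x$ in $G_0$ acts on its line by a character. The kernel of this character is exactly $U_x$, because $\theta$ is faithful of odd order and $z$ acts as $-1$. For a subgroup $H_0\subset G_0$, call $x$ \textit{good} if its stabilizer in $H_0$ lies in $U_x$. Lemma \ref{induced} gives
\begin{equation}\label{count}
\dim W^{H_0}=\#\{H_0\text{-orbits of good points in }\PP^1\}\,.
\end{equation}
The character $\theta^r$ is also faithful, so the same formula holds for $\tau W$. Consequently $\dim V^H=2\dim W^H$ is even for every $H\subset G_0$.

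Now let $H$ be a subgroup that is not contained in $G_0$, and put $H_0=H\cap G_0$. Then $\pi(H)=\langle\tau\rangle$ and $\pi(H_0)=\langle z\rangle$. By lemma \ref{induced} we have $\dim V^H=\dim W^{H_0}$.

We claim that the good points are exactly those with trivial stabilizer in $H_0$. Such points are clearly good. Conversely, suppose that a good point $x$ is fixed by some $t\in H_0$ with $t\neq1$. Then $t\in U_x$ is an involution. Let $Q$ be a Sylow $2$-subgroup of $H_0$ that contains $t$. As $\PP^1$ has an odd number of points, $Q$ fixes one of them. This point must be $x$, the only fixed point of $t$. Because $x$ is good, $Q\subset U_x\subset S$ and $\pi(Q)$ is trivial. But a Sylow $2$-subgroup of $H_0$ maps onto $\pi(H_0)=\langle z\rangle$. This contradiction proves the claim.

By \eqref{count}, $\dim V^H$ is thus the number of free $H_0$-orbits in $\PP^1$. The group $H/H_0$ of order $2$ permutes these orbits. If it preserved one of them, a point of that orbit would have a stabilizer of order $2$ in $H$, generated by an element $h\notin H_0$. This is impossible, since $\pi(h)$ has order $4$. The free orbits therefore come in pairs, and $\dim V^H$ is even.
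\end{proof}

\noindent For $j=2$ we obtain the group $\SL_2(\F_{16})\rtimes\mathbb Z/4\mathbb Z$, of order $16320$, acting on $\R^{34}$. This refutes the second half of the conjecture in \cite{lm}. We do not know whether $34$ is the smallest dimension $4k+2$ in which this happens. The first half of the conjecture is true, by an elementary use of wreath products.

\begin{cor}\label{dims}
In every dimension divisible by $4$ there are infinitely many finite groups that act absolutely irreducibly without the Ize property. There is at least one such group in every dimension divisible by $2(4^j+1)$ for some $j\geq2$.
\end{cor}

\begin{proof}
Let $G$ act absolutely irreducibly on $V$ without the Ize property, and let $G^k\rtimes\mathbb Z/k\mathbb Z$ act on $V^k$. The $k$ summands are mutually non-isomorphic absolutely irreducible representations of $G^k$, and they are permuted transitively. So the action is absolutely irreducible. The stabilizer of a summand acts on it through $G$. By lemma \ref{induced}, the dimension of every fixed point space is therefore a sum of even numbers. Apply this to the groups of lemma \ref{dimfour}, whose orders are distinct, and to those of theorem \ref{counter}.
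\end{proof}

\begin{thebibliography}{99}
\bibitem{btd} T. Br\"ocker and T. tom Dieck, \textit{Representations of Compact Lie Groups}, Springer, 1985.
\bibitem{td} T. tom Dieck, \textit{Transformation Groups}, de Gruyter, 1987.
\bibitem{field} M. Field, \textit{Symmetry breaking for compact Lie groups}, Mem. Amer. Math. Soc. 120 (1996), no. 574.
\bibitem{gss} M. Golubitsky, I. Stewart and D. G. Schaeffer, \textit{Singularities and Groups in Bifurcation Theory, Vol. II}, Springer, 1988.
\bibitem{isaacs} I. M. Isaacs, \textit{Character Theory of Finite Groups}, Academic Press, 1976.
\bibitem{kras} M. A. Krasnosel'skii, \textit{Topological Methods in the Theory of Nonlinear Integral Equations}, Pergamon, 1964.
\bibitem{l} R. Lauterbach, Equivariant bifurcation and absolute irreducibility in $\R^8$: a contribution to Ize conjecture and related bifurcations, J. Dynam. Differential Equations 27 (2015).
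\bibitem{lm} R. Lauterbach and P. Matthews, Do absolutely irreducible group actions have odd dimensional fixed point spaces?, arXiv:1011.3986.
\bibitem{ls} R. Lauterbach and S. Schwenker, Equivariant bifurcations in four-dimensional fixed point spaces, Dyn. Syst. 32 (2017).
\bibitem{nrs} E. Nijholt, B. Rink and J. Sanders, Projection blocks in homogeneous coupled cell networks, arXiv preprint, December 2016.
\bibitem{ruan} H. Ruan, Fixed points in absolutely irreducible real representations, Illinois J. Math. 55 (2011).
\bibitem{serre} J.-P. Serre, Conducteurs d'Artin des caract\`eres r\'eels, Invent. Math. 14 (1971).
\bibitem{sol} L. Solomon, The representation of finite groups in algebraic number fields, J. Math. Soc. Japan 13 (1961).
\end{thebibliography}

\end{document}
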